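\documentclass[10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cJ}{\mathcal{J}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{result}{Result}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{A short proof of the large deviation bounds\\ for fluid networks with Weibullian input}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the large deviation bounds of Bazhba, Rhee and Zwart for the buffer content of a fluid network fed by compound Poisson processes with Weibullian jumps. The bounds hold in the product $J_1$ topology. No sample-path large deviation principle for the input is assumed. The upper bound comes from two Chernoff estimates, one of which is applied to the rate function itself, evaluated at the big jumps. The Lipschitz continuity of the reflection map comes from the fact that a delayed regulator, raised by a constant, is again feasible. We also recover the logarithmic asymptotics of overflow probabilities.
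\end{abstract}

\section{Introduction}

Congestion in a network with heavy-tailed input is typically caused by a few big jumps. Tail asymptotics are known for monotone separable networks \citep{BF04} and for L\'evy-driven tandem queues \citep{LM08}. Fluid networks in which several regularly varying jumps act together were studied by \citet{CBRZ19}. For jumps of Weibull type, the sample-path theory begins with the $L^1$ principle of \citet{G98}. In the $J_1$ topology, \citet{BBRZ20} proved an extended large deviation principle (LDP) in the sense of \citet{BM10}, and \citet{SR24} adapted their method to lognormal jumps.

\citet{BRZ22} carried this theory over to fluid networks. Their main result consists of upper and lower large deviation bounds for the buffer content process in the product $J_1$ topology. Their proof has three parts. The first is the extended LDP of \citet{BBRZ20} for the input. That theorem is itself proved by isolating the $k$ largest jumps, deriving an LDP for them from Bryc's inverse Varadhan lemma, bounding the rest by a variant of an inequality of \citet{JM03}, and letting $k\to\infty$ in an approximation theorem. The second part is the Lipschitz continuity of the reflection map in the product $J_1$ metric, which takes five lemmas on time deformations and uses the Lipschitz property in the uniform metric. The third is a contraction principle for extended LDPs. We know of no other proof.

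The purpose of this paper is to prove the same bounds from first principles. Two observations make the proof short.

The first concerns the input. We separate big jumps from small ones by a threshold, and consider the value of the rate function at the path formed by the big jumps. This value is a real-valued compound Poisson variable, so a Chernoff bound controls its tail. The resulting estimate serves every target set, every number of jumps and all nodes at once. No LDP for the big jumps has to be proved, and none has to be passed to a limit, a product space or an image space.

The second concerns the reflection map. If two inputs are $\delta$-close in the product $J_1$ metric and their downward slopes are bounded, then each dominates the other delayed by $\delta$, up to an error $O(\delta)$. The delay is the same in all coordinates, although the time deformations are not. The regulator is the least feasible one, so the comparison passes directly to the regulators.

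Several ingredients are not new. Approximating the input by its big jumps is also the strategy of \citet{BBRZ20}. Our estimate for the small jumps is the classical truncation argument for semi-exponential sums; see \citet{N69}, \citet{GRR14} and \citet{BKLP22}, and see \citet{GPT26} for sums of random vectors. The lower bound is the usual one, obtained by prescribing the big jumps. The monotonicity of the regulator is a standard consequence of its minimality \citep[Section~14.2]{W02}, and \citet{BRZ22} already combine it with the bound on the downward slope. In the product $M_1$ topology, continuity of the reflection map at paths without simultaneous jumps of opposite sign is due to \citet{W01}.

One point in the statement needs care. In the rate function of \citet{BBRZ20}, jumps at the two ends of the time interval are excluded, whereas the definitions of \citet{BRZ22}, read literally, admit them. We use the first convention. This gives the stronger upper bound, and under the second convention the lower bound is false; see Remark~\ref{rem:ends}. The overflow asymptotics are proved with endpoint jumps admitted, as they were originally stated.

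The paper is organized as follows. Section~\ref{sec:model} describes the network and states the continuity theorem and three estimates for the input. Section~\ref{sec:main} derives the large deviation bounds, and Section~\ref{sec:overflow} treats overflow probabilities. The remaining proofs are in Section~\ref{sec:proofs}. Theorems~\ref{thm:lip}, \ref{thm:main} and \ref{thm:overflow} correspond to the theorems with the same numbers in the arXiv version of \citet{BRZ22}.

\section{The network and preliminary results}\label{sec:model}

\subsection{The model}

The network has $d$ nodes and is initially empty. Each node $i$ in a non-empty set $\cJ\subseteq\{1,\dots,d\}$ receives the external input $J_i(t)=\sum_{k=1}^{N_i(t)}W_i^{(k)}$. Here $N_i$ is a unit-rate Poisson process, the $W_i^{(k)}$ are copies of a variable $W_i\ge0$ with mean $\gamma_i$, and all these objects are independent. For $i\notin\cJ$ we put $J_i\equiv0$ and $\gamma_i=0$.

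\begin{assumption}\label{ass:tail}
There are $\alpha\in(0,1)$, constants $c_i>0$ and a slowly varying function $L$, with $L(x)x^{\alpha-1}$ eventually non-increasing, such that
\[
H_i(x)\triangleq-\log\P(W_i\ge x)=c_iL(x)x^\alpha,\qquad x>0,\ i\in\cJ .
\]
\end{assumption}

Each $H_i$ is non-decreasing, with $H_i(0)=0$. Put $a_n\triangleq L(n)n^\alpha$. The uniform convergence theorem and the elementary growth bounds for slowly varying functions \citep[Theorem~1.2.1 and Proposition~1.3.6]{BGT87} give
\begin{equation}\label{eq:rv}
\frac{H_i(nx)}{a_n}\to c_ix^\alpha\ \text{ locally uniformly in }x>0,
\qquad \frac{a_n}{n}\to0,\qquad \frac{a_n}{\log n}\to\infty .
\end{equation}
In particular $H_i(k+1)/H_i(k)\to1$ and $H_i(k)/\log k\to\infty$. Hence, for $0\le\theta<1$,
\begin{equation}\label{eq:moment}
m_i(\theta)\triangleq\E\big[W_i^2e^{\theta H_i(W_i)}\big]
\le\sum_{k\ge0}(k+1)^2e^{\theta H_i(k+1)-H_i(k)}<\infty .
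\end{equation}

Node $i$ can release fluid at rate $r_i$, and sends a fraction $q_{ij}$ of its output to node $j$. The matrix $Q=[q_{ij}]$ is substochastic with zero diagonal, and $Q^k\to0$. Let $\cQ\triangleq\mathrm I-Q^\intercal$, let $\bm1$ be the vector of ones, and let
\[
\bm v\triangleq\cQ^{-1}\bm1=\sum_{k\ge0}(Q^\intercal)^k\bm1\ \ge0 .
\]
Inequalities between vectors are coordinatewise. The stability condition $\bm r>\cQ^{-1}\bm\gamma$ of \citet{BRZ22} will not be needed.

\subsection{The reflection map}

Fix $T>0$, and let $\D$ be the space of c\`adl\`ag paths from $[0,T]$ to $\R^d$. A path $\bm w\in\D$ is a \emph{feasible regulator} for $\bm\xi\in\D$ if it is non-negative and non-decreasing and $\bm\xi+\cQ\bm w\ge0$. The only property of reflection that we quote is the one that defines it.

\begin{result}[\citealp{W02}, Theorem 14.2.1]\label{res:least}
Every $\bm\xi\in\D$ has a feasible regulator $\psi(\bm\xi)$ such that $\psi(\bm\xi)\le\bm w$ for all feasible regulators $\bm w$ of $\bm\xi$.
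\end{result}

The reflected path is $\phi(\bm\xi)\triangleq\bm\xi+\cQ\psi(\bm\xi)$. With time and space scaled by $n$, the potential content and the buffer content of the network are
\[
\bm X_n(t)\triangleq\tfrac1n\bm J(nt)-\cQ\bm r\,t,\quad t\in[0,T],
\qquad\text{and}\qquad \bm Z_n\triangleq\phi(\bm X_n).
\]

\subsection{Topologies and basic estimates}

For real-valued c\`adl\`ag functions on $[0,T]$, let
\[
d_{J_1}(f,g)\triangleq\inf_\lambda\ \sup_{t\in[0,T]}\ |f(t)-g(\lambda(t))|\vee|\lambda(t)-t| ,
\]
where $\lambda$ ranges over the increasing homeomorphisms of $[0,T]$. On $\D$ we use
\[
d_p(\bm\xi,\bm\zeta)\triangleq\sum_{i=1}^d d_{J_1}(\xi_i,\zeta_i),
\qquad
\|\bm\xi\|\triangleq\sum_{i=1}^d\sup_{t\in[0,T]}|\xi_i(t)| ,
\]
so that $d_p(\bm\xi,\bm\zeta)\le\|\bm\xi-\bm\zeta\|$. Open and closed sets refer to $d_p$, which induces the product $J_1$ topology, and $F^\epsilon\triangleq\{\bm\zeta:d_p(\bm\zeta,F)\le\epsilon\}$. Every $\lambda$ fixes $0$ and $T$, so $\xi_i(0)$, $\xi_i(T-)$ and $\xi_i(T)$ are $1$-Lipschitz functions of $\xi_i$ with respect to $d_{J_1}$.

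\subsubsection{Continuity of the reflection map}

For $\bm\beta\in\R^d$, let $\D^{\bm\beta}$ be the set of $\bm\xi\in\D$ for which $t\mapsto\bm\xi(t)-\bm\beta t$ is non-negative and non-decreasing. The following theorem is proved in Section~\ref{sec:pf-lip}.

\begin{theorem}\label{thm:lip}
Let $C=(1+2\|\bm\beta\|_\infty)\|\bm v\|_1$. For all $\bm\xi,\bm\zeta\in\D^{\bm\beta}$,
\[
\|\psi(\bm\xi)-\psi(\bm\zeta)\|\le C\,d_p(\bm\xi,\bm\zeta),
\qquad
d_p(\phi(\bm\xi),\phi(\bm\zeta))\le d(1+C)\,d_p(\bm\xi,\bm\zeta).
\]
Moreover, $\psi(\bm\xi)$ is continuous and vanishes at $0$.
\end{theorem}

\subsubsection{Big and small jumps of the input}

Let $\bm\kappa\triangleq\bm\gamma-\cQ\bm r$, and let $\bm e_i$ be the $i$th unit vector. A \emph{jump path} is a path of the form
\begin{equation}\label{eq:jumppath}
\bm\xi(t)=\bm\kappa t+\sum_k x_k\,\bm e_{i_k}\ind\{u_k\le t\},
\end{equation}
where the sum is finite or countable, the sizes $x_k>0$ are summable, and the pairs $(i_k,u_k)\in\cJ\times[0,T]$ are distinct. Define
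\[
I(\bm\xi)\triangleq
\begin{cases}
\sum_k c_{i_k}x_k^\alpha&\text{if $\bm\xi$ is a jump path with all }u_k\in(0,T),\\
\infty&\text{otherwise.}
\end{cases}
\]
Let $\bar I\le I$ be defined in the same way, but with $u_k=0$ and $u_k=T$ allowed. Since $\bm\gamma\ge0$, all jump paths and all realizations of $\bm X_n$ lie in $\D^{-\cQ\bm r}$. We write $K$ for the Lipschitz constant of $\phi$ on this set given by Theorem~\ref{thm:lip}.

For a threshold $\rho>0$, write $\bm X_n=\bm B_n^\rho+\bm S_n^\rho$, where
\begin{align*}
B^\rho_{n,i}(t)&\triangleq\kappa_it+\frac1n\sum_{k\le N_i(nt)}W_i^{(k)}\ind\{W_i^{(k)}>\rho n\},\\
S^\rho_{n,i}(t)&\triangleq-\gamma_it+\frac1n\sum_{k\le N_i(nt)}W_i^{(k)}\ind\{W_i^{(k)}\le\rho n\},
\end{align*}
and the sums are empty for $i\notin\cJ$. By Poisson thinning, $\bm B_n^\rho$ and $\bm S_n^\rho$ are independent. Almost surely, $\bm B_n^\rho$ is a jump path with finitely many jumps, all in $(0,T)$. The next proposition, proved in Section~\ref{sec:pf-input}, contains all the probability that we need.

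\begin{proposition}\label{prop:input}
Let $\rho,\delta>0$, $z\in[0,\infty)$, and let $\bm\xi$ satisfy $I(\bm\xi)<\infty$. Then
\begin{itemize}
\item[i)] $\displaystyle\limsup_{n\to\infty}\frac1{a_n}\log\P\big(\|\bm S_n^\rho\|>\delta\big)\le-\frac{\delta\rho^{\alpha-1}}{4d}\min_{i\in\cJ}c_i$;
\item[ii)] $\displaystyle\limsup_{n\to\infty}\frac1{a_n}\log\P\big(I(\bm B_n^\rho)\ge z\big)\le-z$;
\item[iii)] $\displaystyle\liminf_{n\to\infty}\frac1{a_n}\log\P\big(d_p(\bm X_n,\bm\xi)<\delta\big)\ge-I(\bm\xi)$.
\end{itemize}
\end{proposition}

\section{Large deviation bounds for the buffer content}\label{sec:main}

We can now state and prove the main theorem. Let
\[
I_{\bm Z}(\bm\zeta)\triangleq\inf\{I(\bm\xi):\phi(\bm\xi)=\bm\zeta\},\qquad\bm\zeta\in\D,
\]
with $\inf\emptyset=\infty$.

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{ass:tail} holds.
\begin{itemize}
\item[i)] For every closed $F\subseteq\D$,
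\[
\limsup_{n\to\infty}\frac{1}{L(n)n^\alpha}\log\P(\bm Z_n\in F)\le-\lim_{\epsilon\to0}\inf_{\bm\zeta\in F^\epsilon}I_{\bm Z}(\bm\zeta).
\]
\item[ii)] For every open $G\subseteq\D$,
\[
\liminf_{n\to\infty}\frac{1}{L(n)n^\alpha}\log\P(\bm Z_n\in G)\ge-\inf_{\bm\zeta\in G}I_{\bm Z}(\bm\zeta).
\]
\end{itemize}
\end{theorem}

\begin{proof}
For i), fix $\epsilon>0$ and a finite $z$ with $0\le z\le\inf_{F^\epsilon}I_{\bm Z}$. If $\bm Z_n\in F$ and $\|\bm S_n^\rho\|\le\epsilon/K$, then $\phi(\bm B_n^\rho)\in F^\epsilon$ by Theorem~\ref{thm:lip}, and so $I(\bm B_n^\rho)\ge z$. Therefore
\[
\P(\bm Z_n\in F)\le\P\big(\|\bm S_n^\rho\|>\epsilon/K\big)+\P\big(I(\bm B_n^\rho)\ge z\big).
\]
Since $\alpha<1$, we can choose $\rho$ so small that the bound in Proposition~\ref{prop:input}~i), with $\delta=\epsilon/K$, is at most $-z$. Together with Proposition~\ref{prop:input}~ii), this gives $\limsup_n a_n^{-1}\log\P(\bm Z_n\in F)\le-z$. Let $z$ increase to $\inf_{F^\epsilon}I_{\bm Z}$, and then let $\epsilon\to0$.

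For ii), take any $\bm\xi$ with $I(\bm\xi)<\infty$ and $\phi(\bm\xi)\in G$. By Theorem~\ref{thm:lip} there is a $\delta>0$ such that $d_p(\bm X_n,\bm\xi)<\delta$ implies $\bm Z_n\in G$. Apply Proposition~\ref{prop:input}~iii) and optimize over $\bm\xi$.
\end{proof}

\begin{remark}\label{rem:ends}
Let $\bar I_{\bm Z}$ be defined like $I_{\bm Z}$, with $\bar I$ in place of $I$. This is the function obtained from a literal reading of \citet{BRZ22}. Since $\bar I_{\bm Z}\le I_{\bm Z}$, part i) holds for it too. To compare the lower bounds, consider the open set
\[
G_0=\{\bm\zeta\in\D:\bm\zeta(0)\ne0\ \text{ or }\ \bm\zeta(T)\ne\bm\zeta(T-)\}.
\]
By the last assertion of Theorem~\ref{thm:lip}, $\phi(\bm\xi)$ has the same initial value and the same jumps as $\bm\xi$ whenever $\bm\xi\in\D^{-\cQ\bm r}$. It follows that $\bar I_{\bm Z}=I_{\bm Z}$ outside $G_0$, and that $\P(\bm Z_n\in G_0)=0$ for all $n$. On the other hand, a single unit jump at time $T$ at a node $i\in\cJ$ shows that $\inf_{G_0}\bar I_{\bm Z}\le c_i$. Thus ii) is false for $\bar I_{\bm Z}$, and the two functions differ only on an open set where no finite lower bound can hold.
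\end{remark}

\section{Overflow probabilities}\label{sec:overflow}

Fix $\bm b\in\R_+^d$, and suppose that $b_j>0$ for some $j\in\cJ$. For $y\in\R$, let
\[
V(y)\triangleq\inf\{\bar I(\bm\xi):\bm b^\intercal\phi(\bm\xi)(T)\ge y\},
\qquad
U(y)\triangleq\inf\{I(\bm\xi):\bm b^\intercal\phi(\bm\xi)(T)>y\}.
\]
The quantity $V(y)$, in which endpoint jumps are allowed, is the $V^*_{\geqslant}(y)$ of \citet{BRZ22}. The following lemma, proved in Section~\ref{sec:pf-V}, shows that neither the endpoint jumps nor the strictness of the inequality matter.

\begin{lemma}\label{lem:V}
For all $y\in\R$ and $h>0$,
\[
V(y-h)\le V(y)\le U(y)\le V(y-h)+c_j(2h/b_j)^\alpha .
\]
\end{lemma}

\begin{theorem}\label{thm:overflow}
Suppose that Assumption~\ref{ass:tail} holds and that $b_j>0$ for some $j\in\cJ$. For every $y\in\R$,
\[
\lim_{n\to\infty}\frac1{L(n)n^\alpha}\log\P\big(\bm b^\intercal\bm Z_n(T)\ge y\big)=-V(y).
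\]
\end{theorem}

\begin{proof}
The map $\bm\zeta\mapsto\bm b^\intercal\bm\zeta(T)$ is Lipschitz for $d_p$. Hence $G=\{\bm b^\intercal\bm\zeta(T)>y\}$ is open and $F=\{\bm b^\intercal\bm\zeta(T)\ge y\}$ is closed. Moreover, for each $h>0$ we have $F^\epsilon\subseteq\{\bm b^\intercal\bm\zeta(T)\ge y-h\}$ when $\epsilon$ is small. Theorem~\ref{thm:main} and $\bar I\le I$ give
\[
-U(y)\le\liminf_{n\to\infty}\frac{\log\P(\bm Z_n\in F)}{a_n}
\le\limsup_{n\to\infty}\frac{\log\P(\bm Z_n\in F)}{a_n}\le-V(y-h).
\]
By Lemma~\ref{lem:V}, $V(y-h)\to V(y)=U(y)$ as $h\to0$.
\end{proof}

\section{Remaining proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:lip}}\label{sec:pf-lip}

From here on, all paths, including regulators, are extended by $0$ to negative times.

\begin{lemma}\label{lem:delay}
Let $\bm\xi,\bm\zeta\in\D$ and $\delta,\eta\ge0$. If $\bm\xi(t)\ge\bm\zeta(t-\delta)-\eta\bm1$ for all $t\in[0,T]$, then
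\[
\psi(\bm\xi)(t)\le\psi(\bm\zeta)(t-\delta)+\eta\bm v\qquad\text{for all }t\in[0,T].
\]
\end{lemma}

\begin{proof}
Call the right side $\bm w(t)$. It is c\`adl\`ag, non-negative and non-decreasing. Since $\cQ\bm v=\bm1$,
\[
\bm\xi(t)+\cQ\bm w(t)\ge\bm\zeta(t-\delta)+\cQ\psi(\bm\zeta)(t-\delta)\ge0 .
\]
So $\bm w$ is feasible for $\bm\xi$, and Result~\ref{res:least} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
Let $\delta>d_p(\bm\xi,\bm\zeta)$ and $\eta=(1+2\|\bm\beta\|_\infty)\delta$. For each $i$, choose $\lambda_i$ with $|\xi_i(t)-\zeta_i(\lambda_i(t))|\vee|\lambda_i(t)-t|\le\delta$ on $[0,T]$. Over a time interval of length $h$ in $(-\infty,T]$, the function $\zeta_i$ decreases by at most $\|\bm\beta\|_\infty h$. Since $0\le\lambda_i(t)-(t-\delta)\le2\delta$, we get
\[
\xi_i(t)\ge\zeta_i(\lambda_i(t))-\delta\ge\zeta_i(t-\delta)-\eta .
\]
By Lemma~\ref{lem:delay}, for all $s,t\in[0,T]$ with $|s-t|\le\delta$,
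\begin{equation}\label{eq:oneside}
\psi(\bm\xi)(t)\le\psi(\bm\zeta)(t-\delta)+\eta\bm v\le\psi(\bm\zeta)(s)+\eta\bm v .
\end{equation}
The roles of $(\bm\xi,t)$ and $(\bm\zeta,s)$ can be exchanged, so
\begin{equation}\label{eq:twoside}
|\psi_k(\bm\xi)(t)-\psi_k(\bm\zeta)(s)|\le\eta v_k,\qquad k=1,\dots,d .
\end{equation}
Taking $s=t$ gives $\|\psi(\bm\xi)-\psi(\bm\zeta)\|\le\eta\|\bm v\|_1=C\delta$. Taking $s=\lambda_i(t)$, and using that the entries of $\cQ$ lie in $[-1,1]$, gives
\[
|\phi_i(\bm\xi)(t)-\phi_i(\bm\zeta)(\lambda_i(t))|\le\delta+C\delta .
\]
Hence $d_p(\phi(\bm\xi),\phi(\bm\zeta))\le d(1+C)\delta$. Both inequalities of the theorem follow as $\delta\downarrow d_p(\bm\xi,\bm\zeta)$.

When $\bm\zeta=\bm\xi$, every $\delta>0$ is admissible. Then \eqref{eq:twoside} shows that $\psi(\bm\xi)$ is continuous, and the first inequality of \eqref{eq:oneside} at $t=0$ shows that $\psi(\bm\xi)(0)=0$.
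\end{proof}

\subsection{Proof of Proposition~\ref{prop:input}}\label{sec:pf-input}

\begin{proof}[Proof of i)]
Fix $i\in\cJ$, and put
\[
\hat W=W_i\ind\{W_i\le\rho n\},\qquad s_n=\frac{H_i(\rho n)}{2\rho n}.
\]
By \eqref{eq:rv}, $s_n\to0$ and $ns_n/a_n\to c_i\rho^{\alpha-1}/2$. Choose $x_0>0$ such that $H_i(x)/x$ is non-increasing on $[x_0,\infty)$. Then $s_nx\le H_i(x)/2$ for $x_0\le x\le\rho n$. For large $n$ we also have $s_nx_0\le1$, and therefore $s_n\hat W\le1+H_i(W_i)/2$.

The process $M(t)=nS^\rho_{n,i}(t)+nt(\gamma_i-\E\hat W)$ is a centered compound Poisson process with rate $n$ and jumps distributed as $\hat W$. Using $e^u-1-u\le u^2e^{|u|}$ and \eqref{eq:moment},
\[
\log\E e^{\pm s_nM(T)}=nT\,\E\big[e^{\pm s_n\hat W}-1\mp s_n\hat W\big]
\le e\,T\,m_i(1/2)\,ns_n^2=o(a_n).
\]
Since $\E\hat W\to\gamma_i$, Doob's inequality for the submartingales $e^{\pm s_nM}$ gives, for large $n$,
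\[
\P\Big(\sup_{t\le T}|S^\rho_{n,i}(t)|>\frac\delta d\Big)
\le\P\Big(\sup_{t\le T}|M(t)|>\frac{n\delta}{2d}\Big)
\le2\exp\Big\{-\frac{\delta\,ns_n}{2d}+o(a_n)\Big\}.
\]
Sum over $i\in\cJ$; the other coordinates of $\bm S_n^\rho$ vanish.
\end{proof}

\begin{proof}[Proof of ii)]
Let
\[
f_i(x)=\min\{c_ix^\alpha,z\}\,\ind\{x>\rho\},\qquad
\Sigma_n=\sum_{i\in\cJ}\ \sum_{k\le N_i(nT)}f_i\big(W_i^{(k)}/n\big).
\]
Almost surely, $\Sigma_n$ is the sum that defines $I(\bm B_n^\rho)$ with each term capped at $z$. So $I(\bm B_n^\rho)\ge z$ implies $\Sigma_n\ge z$.

Fix $\theta\in(0,1)$, and choose $R>\rho$ with $c_iR^\alpha\ge z$ for all $i\in\cJ$. For large $n$,
\[
\theta a_nf_i(x)\le H_i(nx)\qquad\text{for all }x>\rho .
\]
Indeed, this holds on $(\rho,R]$ by \eqref{eq:rv}, and on $[R,\infty)$ the left side is constant while the right side is non-decreasing. Consequently, by \eqref{eq:moment},
\begin{align*}
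\log\E e^{\theta^2a_n\Sigma_n}
&=nT\sum_{i\in\cJ}\E\big[e^{\theta^2a_nf_i(W_i/n)}-1\big]\\
&\le nT\sum_{i\in\cJ}\E\big[e^{\theta H_i(W_i)}\ind\{W_i>\rho n\}\big]
\le\frac{T}{\rho^2n}\sum_{i\in\cJ}m_i(\theta)\to0 .
\end{align*}
Markov's inequality gives $\P(\Sigma_n\ge z)\le\exp\{-\theta^2a_nz+o(1)\}$. Now let $\theta\uparrow1$.
\end{proof}

\begin{proof}[Proof of iii)]
Write $\bm\xi$ as in \eqref{eq:jumppath}. Keep its first $\ell$ jumps, with $\ell<\infty$ so large that the resulting path $\bm\xi'$ satisfies $\|\bm\xi-\bm\xi'\|<\delta/3$. Choose $\rho>0$ smaller than $x_1,\dots,x_\ell$. Take $h>0$ so small that the sets $\{i_k\}\times(u_k-h,u_k+h)$, $k\le\ell$, are disjoint subsets of $\cJ\times(0,T)$, and that $d(1+\ell+\|\bm\kappa\|_\infty)h<\delta/3$.

The triples (node, time, size) of the jumps of $\bm B_n^\rho$ form a Poisson point process. By \eqref{eq:rv}, its total mean is $\mu_n=nT\sum_{i\in\cJ}\P(W_i>\rho n)\to0$. Let $E_n$ be the event that it has exactly one point in each of the boxes
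\[
\{i_k\}\times(u_k-h,u_k+h)\times[x_k,x_k+h),\qquad k\le\ell,
\]
and no other points. Again by \eqref{eq:rv},
\[
\P(E_n)=e^{-\mu_n}\prod_{k\le\ell}2hn\Big(e^{-H_{i_k}(nx_k)}-e^{-H_{i_k}(n(x_k+h))}\Big)
=\exp\big\{-a_n\big(I(\bm\xi')+o(1)\big)\big\}.
\]
On $E_n$, let $\lambda_i$ be the piecewise linear time change that sends the jump times of $\xi'_i$ to those of $B^\rho_{n,i}$. Then $|\lambda_i(t)-t|\le h$ and $|\xi_i'(t)-B^\rho_{n,i}(\lambda_i(t))|\le(\ell+|\kappa_i|)h$ for all $t$. Hence $d_p(\bm B_n^\rho,\bm\xi')<\delta/3$ on $E_n$. Since $\bm B_n^\rho$ and $\bm S_n^\rho$ are independent,
\[
\P\big(d_p(\bm X_n,\bm\xi)<\delta\big)\ge\P(E_n)\,\P\big(\|\bm S_n^\rho\|\le\delta/3\big).
\]
The last factor tends to $1$ by i), and $I(\bm\xi')\le I(\bm\xi)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:V}}\label{sec:pf-V}

\begin{proof}
Only the last inequality needs an argument. Let $\bm\xi$ be a jump path with $\bm b^\intercal\phi(\bm\xi)(T)\ge y-h$. For $0<\delta<T/2$, construct $\bm\xi^\delta$ as follows. Move each jump time of $\bm\xi$ to the nearest point of $[\delta,T-\delta]$, add a jump of size $2h/b_j$ at node $j$ and time $T-\delta$, and merge jumps that share both node and time. By the subadditivity of $x\mapsto x^\alpha$,
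\[
I(\bm\xi^\delta)\le\bar I(\bm\xi)+c_j(2h/b_j)^\alpha .
\]
No jump has moved by more than $\delta$, and the new jump occurs after time $T-2\delta$. So, with $\eta=2\delta\|\bm\kappa\|_\infty$,
\[
\bm\xi^\delta(t)\ge\bm\xi(t-2\delta)-\eta\bm1
\quad\text{and}\quad
\bm\xi(t)\ge\bm\xi^\delta(t-2\delta)-\eta\bm1,\qquad t\in[0,T].
\]
Regulators are non-decreasing, so Lemma~\ref{lem:delay} gives $\|\psi(\bm\xi^\delta)-\psi(\bm\xi)\|\le\eta\|\bm v\|_1$. Since $\bm\xi^\delta(T)=\bm\xi(T)+(2h/b_j)\bm e_j$, it follows that
\[
\lim_{\delta\to0}\bm b^\intercal\phi(\bm\xi^\delta)(T)=\bm b^\intercal\phi(\bm\xi)(T)+2h>y .
\]
Thus $U(y)\le I(\bm\xi^\delta)$ for small $\delta$. Taking the infimum over $\bm\xi$ completes the proof.
\end{proof}

\end{document}
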